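\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\DeclareMathOperator{\vol}{vol}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Recognizing and coloring (pan, even hole)-free graphs\\ in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An induced cycle of length four or more is called a hole, and a hole with one
pendant vertex attached is called a pan. Cameron, Chaplick and Ho\`ang showed
how to find a pan or an even hole in $O(nm)$ time, and how to optimally color a
graph containing neither in $O(n^{2.5}+nm)$ time. We give deterministic
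$O(n+m)$-time algorithms for both problems. They rest on a global structure
theorem: the holes of a (pan, even hole)-free graph are confined to pairwise
disjoint buoys, and, once the buoys are known, membership in the class reduces
to one chordality test on a graph with at most $3m$ edges. The recognition
algorithm is certifying, with certificates of size $O(n)$. We also recognize
(claw, even hole)-free graphs in linear time.
\end{abstract}

\section{Introduction}\label{sec:introduction}

By a \emph{hole} we mean an induced cycle of length at least four. Graphs
without holes are called \emph{chordal}. They can be recognized and optimally
colored in \emph{linear time}, that is, in time $O(n+m)$ for an input with $n$
vertices and $m$ edges \cite{Gav,RTL}.

Much less is known when only the \emph{even holes}, those of even length, are
excluded. Lai, Lu and Thorup \cite{LLT} test for an even hole in $O(n^9)$ time.
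Faster algorithms are available if a second configuration is forbidden. The
\emph{claw} is the graph $K_{1,3}$, and a \emph{pan} is a hole together with one
further vertex that has exactly one neighbor on it. Every pan contains a claw.
For claw-free graphs, van 't Hof, Kami\'nski and Paulusma \cite{HKP} decide in
$O(n^7)$ time whether a given vertex lies on an even hole. Cameron, Chaplick and
Ho\`ang \cite{CCH} studied the (pan, even hole)-free graphs. Their main theorem
is that a pan or an even hole can be found in $O(nm)$ time, and they color the
graphs containing neither in $O(n^{2.5}+nm)$ time. To our knowledge these bounds
have not been improved. The recognition problem also arises in physics: Elman,
Chapman and Flammia \cite{ECF} solve by free fermions the spin Hamiltonians whose
frustration graph is (claw, even hole)-free, and they rely on \cite{CCH} to
recognize such graphs.

In this paper we solve both problems in linear time, as for chordal graphs. In
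particular, an even hole in a claw-free graph can be found in linear time.

The algorithms of \cite{CCH} begin with a clique cutset decomposition \cite{Tar}
and then spend at least linear time on each of up to $n-1$ pieces. On general
graphs, computing that decomposition is at least as hard as detecting a triangle
\cite{CD}, so we avoid it. We show instead that the holes of a (pan, even
hole)-free graph fall into vertex-disjoint clusters. One lexicographic
breadth-first search points to a vertex of every cluster, and each cluster can
be built by reading only the adjacency lists of its own vertices. All remaining
conditions are then checked at once by a chordality test.

Section~\ref{sec:background} contains the definitions and the statements of our
results. The structure theorem is proved in Section~\ref{sec:properties}.
Section~\ref{sec:coloring} treats coloring and Section~\ref{sec:recognition}
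treats recognition. Section~\ref{sec:conclusion} lists open problems.

\section{Background and results}\label{sec:background}

Graphs are finite and simple, and are given by adjacency lists. We write $N(x)$
for the set of neighbors of $x$, $N[x]=N(x)\cup\{x\}$, and
$\vol(X)=\sum_{x\in X}\deg(x)$. The chromatic number and clique number are
denoted by $\chi$ and $\omega$. A vertex or a set disjoint from $X$ is
\emph{$X$-complete} if all edges between it and $X$ are present, and
\emph{$X$-null} if none is. We identify holes and induced paths with their
vertex sets. An \emph{obstruction} is an induced pan or an even hole.

Connected graphs with no clique cutset are called \emph{atoms}. As in
\cite{CCH}, $\cC$ is the class of graphs whose clique cutset decomposition has
only (pan, even hole)-free atoms. We quote the following for comparison; our
proofs do not use it.

\begin{theorem}[\cite{CCH}]\label{thm:old}
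Every (pan, even hole)-free atom is a clique, a unit circular-arc graph, or the
join of a clique and a unit circular-arc graph. An obstruction, if there is one,
can be found in $O(nm)$ time. A graph in $\cC$ can be optimally colored in
$O(n^{2.5}+nm)$ time.
\end{theorem}

The basic object of \cite{CCH} is a cyclic arrangement of cliques called a buoy.
We need a version that also prescribes how the rest of the graph attaches. A
\emph{clean buoy} of $G$ is a set $B\subseteq V(G)$ partitioned into an odd
number $\ell\ge5$ of cliques $B_0,\dots,B_{\ell-1}$, its \emph{bags}, such that
the following hold for all $i$ (indices are taken modulo $\ell$).
\begin{itemize}
\item[(B1)] $B_i$ is $B_j$-null unless $j\in\{i-1,i,i+1\}$.
\item[(B2)] The sets $N[b]$, $b\in B_i$, form a chain under inclusion, and some
vertex $d_i\in B_i$ is $(B_{i-1}\cup B_{i+1})$-complete.
\item[(B3)] At least one of $B_{i-1}\cup B_i$ and $B_i\cup B_{i+1}$ is a clique.
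\item[(B4)] For every $x\notin B$, the set $N(x)\cap B$ is empty, is all of $B$,
or is a clique of the form $B_j\cup B_{j+1}$.
\end{itemize}
Conditions of this kind were shown to hold for maximal buoys of (pan, even
hole)-free graphs in \cite[Section~3]{CCH}. By (B1) and (B2), $G[B]$ is a ring
in the sense of Boncompagni, Penev and Vu\v{s}kovi\'c \cite{BPV}.

Let $\cB$ be a family of pairwise disjoint clean buoys of $G$, each numbered so
that $B_0$ is a smallest bag. We define $G^+=G^+(\cB)$ by adding to $G$, for
each $B\in\cB$, all missing edges between $B_0$ and $B-B_0$. The added edges are
the \emph{fill edges}. Our structure theorem describes the whole graph rather
than its atoms.

\begin{theorem}\label{thm:structure}
A graph $G$ is (pan, even hole)-free if and only if it has a (possibly empty)
family $\cB$ of pairwise disjoint clean buoys such that $G^+(\cB)$ is chordal.
For any such family, every hole of $G$ is contained in a member of $\cB$.
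\end{theorem}

The next theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm, running in $O(n+m)$ time and space, that
takes an arbitrary graph $G$ and returns a pan of $G$, an even hole of $G$, or a
family $\cB$ as in Theorem~\ref{thm:structure}.
\end{theorem}

It has the following consequences.

\begin{theorem}\label{thm:color}
A (pan, even hole)-free graph can be optimally colored in $O(n+m)$ time.
\end{theorem}

\begin{theorem}\label{thm:claw}
In $O(n+m)$ time one can find a claw or an even hole in a graph, or decide that
it contains neither.
\end{theorem}

We close this section with the standard tools that we use. A \emph{perfect
elimination ordering} is a vertex ordering in which the later neighbors of each
vertex form a clique. In linear time one can find either such an ordering or a
hole \cite{RTL,TY}. Repeatedly choosing the first remaining vertex of such an
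ordering and deleting its closed neighborhood yields a largest stable set
\cite{Gav}. A chordal graph has a \emph{clique tree}: a tree whose nodes are the
maximal cliques, in which the nodes containing any given vertex form a subtree.
It can be built in linear time, and the sizes of its nodes sum to $O(n+m)$
\cite{BP}. (The trees of different components are joined arbitrarily.)

We never assume constant-time adjacency tests. A \emph{batch} of $q$ adjacency
queries can be answered in $O(n+m+q)$ time, by grouping the queries by their
first vertex and marking the neighbors of each vertex in turn. Arrays indexed by
vertices are allocated once, and each subroutine resets the entries it has
touched.

\section{Properties of (pan, even hole)-free graphs}\label{sec:properties}

In this section we prove Theorem~\ref{thm:structure}. We first grow a hole into
a clean buoy, then study how the rest of the graph meets that buoy, and finally
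compare $G$ with $G^+$. Throughout, $G$ is an arbitrary graph. The lemmas are
stated in the algorithmic form needed in Section~\ref{sec:recognition}.

\subsection{Clean buoys}

Let $H=h_0h_1\cdots h_{\ell-1}$ be a hole. The \emph{trace} on $H$ of a vertex
$x$ of $G$ is $T_H(x)=\{i: h_i\in N[x]\}$. Call $H$ \emph{regular} if $\ell$ is
odd and every trace is empty, consists of two or three consecutive indices, or
is \emph{full}, that is, contains all indices. The following is essentially
\cite[Observations~3.1 and~3.2]{CCH}.

\begin{observation}\label{obs:regular}
Given a hole that is not regular, one can find an obstruction in linear time.
\end{observation}

\begin{proof}
We may assume that the hole $H$ is odd. Let $x$ have a forbidden trace; then
$x\notin H$. If $x$ has one neighbor on $H$, we have a pan. Otherwise its
neighbors cut $H$ into paths, which we call sectors, and each sector of length
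at least two forms a hole with $x$. A sector of even length gives an even hole.
So assume that all sectors have odd length, and hence that their number is odd.

Suppose that $x$ has at least five neighbors on $H$. As its trace is not full,
some sector $P$ has length at least three. At most four neighbors of $x$ on $H$
lie in $P$ or have a neighbor in $P$, and any other forms a pan with
$P\cup\{x\}$. Suppose finally that $x$ has three neighbors. They are not
consecutive, so two sectors $P,P'$ have length at least three. The neighbor in
$P'$ of their common end forms a pan with $P\cup\{x\}$.
\end{proof}

For a regular hole $H$, put
\[
X_i(H)=\{x: T_H(x)=\{i-1,i,i+1\}\},\qquad X(H)=\bigcup_i X_i(H).
\]
These sets of twins also appear in \cite{BPV}. Note that $h_i\in X_i(H)$. For
$c\in X_i(H)$, replacing $h_i$ by $c$ gives a hole $H[c]$ of the same length.
The traces of a vertex on $H$ and on $H[c]$ can differ only in the index~$i$.

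\begin{lemma}\label{lem:test}
Given a hole $H$, one can either find an obstruction in $O(n+m)$ time, or, in
$O(\vol(X(H)))$ time, compute the sets $X_i=X_i(H)$ and confirm that for all $i$:
\begin{enumerate}[(a)]
\item $H$ is regular;
\item $X_i$ is $X_j$-null unless $j\in\{i-1,i,i+1\}$;
\item every vertex with trace $\{i,i+1\}$ is $(X_i\cup X_{i+1})$-complete, and
every vertex with full trace is $X(H)$-complete;
\item the sets $N[c]$, $c\in X_i$, form a chain under inclusion (in particular,
$X_i$ is a clique).
\end{enumerate}
\end{lemma}

\begin{proof}
One scan of the adjacency lists of $H$ gives all nonempty traces. This tests (a)
and yields the sets $X_i$. A scan of the lists of $X(H)$ tests (b). It also
tests (c), if we count for each vertex with nonempty trace its neighbors in the
required sets. For (d), bucket-sort $X_i$ by degree and test each pair of
successive closed neighborhoods for inclusion by marking. This takes
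$O(\vol(X_i))$ time, and a failure exhibits two incomparable neighborhoods. It
remains to turn the first failed test into an obstruction.

If (a) fails, we apply Observation~\ref{obs:regular}. If (b) fails because of an
edge $cc'$ with $c\in X_i$ and $c'\in X_j$, then the trace of $c'$ on $H[c]$ has
four elements. If (c) fails because $x$ is not adjacent to $c$, then the trace
of $x$ on $H[c]$ has $1$ or $\ell-1$ elements. In both cases $H[c]$ is not
regular, and Observation~\ref{obs:regular} applies again.

Suppose that (d) fails, and let $c,c'\in X_i$, $x\in N[c]-N[c']$ and
$y\in N[c']-N[c]$. If $c$ and $c'$ are nonadjacent, then $c\,h_{i-1}c'h_{i+1}$
is an even hole. So assume they are adjacent; then $x,y\notin H\cup\{c,c'\}$. If
$x$ and $y$ are adjacent, then $c\,x\,y\,c'$ is an even hole, so assume they are
not. By Observation~\ref{obs:regular} we may also assume that $H[c]$ and $H[c']$
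are regular. The traces of $x$ on these two holes differ exactly in the index
$i$, so they have sizes three and two. Hence $T_{H[c]}(x)$ is $\{i,i+1,i+2\}$ or
$\{i-2,i-1,i\}$, and by symmetry we may assume the former. The same two
possibilities exist for $T_{H[c']}(y)$. If it is $\{i,i+1,i+2\}$, then $h_{i+2}$
is the only neighbor of $y$ on the hole $H[c][x]$, and we have a pan. Otherwise
$c'\,c\,x\,h_{i+2}h_{i+3}\cdots h_{i-2}\,y$ is a hole of even length $\ell+1$.
\end{proof}

Two applications of this test suffice to build a clean buoy. The point of the
next lemma is its running time, which does not depend on the size of $G$ unless
an obstruction is found.

\begin{lemma}\label{lem:grow}
Given a hole $H$, one can either find an obstruction in $O(n+m)$ time, or find a
clean buoy $B\supseteq H$ in $O(\vol(B))$ time.
\end{lemma}

\begin{proof}
We stop whenever Lemma~\ref{lem:test} returns an obstruction. Apply that lemma
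to $H$, and let $d_i$ be a vertex of largest degree in $X_i(H)$. By (d),
\begin{equation}\label{eq:first}
N[c]\subseteq N[d_i]\quad\text{for all } c\in X_i(H).
\end{equation}
In particular $d_i\in N[h_{i+1}]\subseteq N[d_{i+1}]$. Together with (b), this
shows that $D=d_0d_1\cdots d_{\ell-1}$ is a hole. Also, $T_H(x)\subseteq T_D(x)$
for every vertex $x$.

Apply Lemma~\ref{lem:test} to $D$, and put $B_i=X_i(D)$ and $B=X(D)$. For
$c\in X_i(H)$, the trace $T_D(c)$ contains $\{i-1,i,i+1\}$, and by (b) for $H$
it contains nothing else. Thus $H\subseteq X(H)\subseteq B$, and the time spent
so far is $O(\vol(B))$. We claim that
\begin{equation}\label{eq:second}
N[b]\subseteq N[d_i]\quad\text{for all } b\in B_i.
\end{equation}
Otherwise (d) for $D$ gives $N[d_i]\subsetneq N[b]$. Then
\[
\{i-1,i,i+1\}=T_H(d_i)\subseteq T_H(b)\subseteq T_D(b)=\{i-1,i,i+1\},
\]
so $b\in X_i(H)$, contrary to \eqref{eq:first}.

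By (b) and (d) for $D$, the sets $B_i$ are cliques satisfying (B1) and (B2).
Let $x\notin B$. Its trace on $D$ is empty, full, or of the form $\{i,i+1\}$. By
(c) and \eqref{eq:second}, the set $N(x)\cap B$ is accordingly $\emptyset$, $B$,
or $B_i\cup B_{i+1}$. By counting edges we determine, in $O(\vol(B))$ time,
which sets $B_i\cup B_{i+1}$ are cliques. We then see whether either of the two
remaining ways for $B$ to fail to be clean occurs.

First, (B3) may fail at $i$. Then a vertex $b\in B_i$ of smallest degree has
non-neighbors $x\in B_{i-1}$ and $y\in B_{i+1}$. Replacing $d_{i-1},d_{i+1}$ by
$x,y$ in $D$ gives a hole on which $d_i$ is the only neighbor of $b$, so we have
a pan. Second, some $x\notin B$ may have $N(x)\cap B=B_i\cup B_{i+1}$ while
$b\in B_i$ and $b'\in B_{i+1}$ are nonadjacent. Then
$b\,x\,b'\,d_{i+2}\cdots d_{i-1}$ is a hole of even length $\ell+1$.
\end{proof}

\subsection{Neighbors of clean buoys}

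Let $B$ be a clean buoy. We fix vertices $d_i$ as in (B2), and call the hole
$d_0\cdots d_{\ell-1}$ the \emph{skeleton} of $B$. Let $U=U(B)$ be the set of
$B$-complete vertices, and let $A_i$ be the set of vertices $x\notin B$ with
$N(x)\cap B=B_i\cup B_{i+1}$.

\begin{observation}\label{obs:basic}
Let $B$ be a clean buoy of $G$.
\begin{enumerate}[(i)]
\item A hole contained in $B$ has exactly one vertex in each bag. It is odd, and
it is not the hole of a pan of $G$.
\item For every clique $K$ of $G$, the graph $G[B-K]$ is connected.
\item A vertex outside $B$ with two nonadjacent neighbors in $B$ belongs to $U$.
\end{enumerate}
\end{observation}

\begin{proof}
Two vertices of a hole never have nested closed neighborhoods. So a hole
$H\subseteq B$ has at most one vertex in each bag, and by (B1) it must then meet
every bag. A vertex of $B-H$ has at least two neighbors on $H$ by (B3), and a
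vertex outside $B$ has $0$, $2$ or $\ell$ by (B4). This proves (i). For (ii),
choose $i$ with $K\cap B\subseteq B_i\cup B_{i+1}$. The path
$d_{i+2}\cdots d_{i-1}$ avoids $K$, and every other vertex of $B$ has a neighbor
on it. Part (iii) is immediate from (B4).
\end{proof}

Call $B$ \emph{sealed} if $U$ is a clique and no component of $G-(B\cup U)$
meets two of the sets $A_i$. This is a global condition, and our algorithm will
test it directly for at most one buoy. The parity argument in the next proof is
taken from \cite{CCH}.

\begin{lemma}\label{lem:sealed}
Given a clean buoy $B$, one can in linear time either confirm that $B$ is sealed
or find an even hole.
\end{lemma}

\begin{proof}
Both conditions can be tested in linear time. Two nonadjacent vertices of $U$
form a hole of length four with $d_1$ and $d_3$. Suppose that a component of
$G-(B\cup U)$ meets $A_i$ and $\bigcup_{j\ne i}A_j$. In this component find a
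shortest path $P$ between these two sets, say ending in $A_j$. Then $P$ is
induced and its interior is $B$-null. The paths $R=d_{i+1}\cdots d_j$ and
$R'=d_{j+1}\cdots d_i$ partition the skeleton, and each forms an induced cycle
with $P$. The two cycles have total length $2|P|+\ell$, which is odd. So one of
them has even length, and is an even hole.
\end{proof}

Suppose that $B$ is sealed, and let $Q$ be a component of $G-(B\cup U)$. Put
$K_Q=U\cup B_i\cup B_{i+1}$ if $Q$ meets $A_i$, and $K_Q=U$ if $Q$ meets no
$A_i$. By (B4), $K_Q$ is a clique containing every vertex outside $Q$ with a
neighbor in $Q$.

\begin{observation}\label{obs:leave}
If $B$ is sealed and a hole $H$ is not contained in $B$, then
$H\subseteq Q\cup K_Q$ for some component $Q$ of $G-(B\cup U)$.
\end{observation}

\begin{proof}
A vertex of $U$ is adjacent to all other vertices of $B\cup U$. Hence $H$ is not
contained in $B\cup U$, and it meets some component $Q$. Deleting a clique from
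a hole leaves it connected, so $H-K_Q\subseteq Q$.
\end{proof}

The next lemma is the reason why the buoys are disjoint.

\begin{lemma}\label{lem:overlap}
Let $B$ be a clean buoy. Given a hole or a clean buoy that meets $B$ but is not
contained in $B$, one can find an obstruction in linear time.
\end{lemma}

\begin{proof}
Suppose first that we are given a hole $H$. By Lemma~\ref{lem:sealed} we may
assume that $B$ is sealed. Take $Q$ as in Observation~\ref{obs:leave}, and let
$b\in H\cap B$. Then $K_Q=U\cup B_i\cup B_{i+1}$ for some $i$, and by symmetry
we may assume $b\in B_i$. The clique $K_Q$ contains at most two vertices of $H$.
If it contains only $b$, then $b$ is the only neighbor of $d_{i-1}$ on $H$. If
it also contains $u\in U$, then $u$ is the only neighbor of $d_{i+3}$ on $H$,
because $\ell\ge5$. In both cases we have a pan. The remaining case is that
$H\cap K_Q=\{b,b'\}\subseteq B$. But then the neighbor of $b$ on $H$ other than
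$b'$ lies in $A_i$ and is adjacent to $b'$, which is impossible in a hole.

Now suppose that we are given a clean buoy $B'$ with skeleton $D$. Choose
$w\in B'\cap B$ and $w'\in B'-B$. If the hole $D[w]$ is not contained in $B$,
apply the first part to it. Otherwise $D[w']$ meets $B$, and we apply the first
part to $D[w']$.
\end{proof}

\subsection{Structure theorem}

In the next three lemmas, $\cB$ is any family of pairwise disjoint clean buoys
of $G$, and $G^+=G^+(\cB)$. For $B\in\cB$, no fill edge joins $B$ to $V(G)-B$,
and $d_1,d_3$ remain nonadjacent in $G^+$.

\begin{lemma}\label{lem:size}
The graph $G^+$ has at most $3m$ edges and can be built from $G$ and $\cB$ in
linear time. For each $B\in\cB$, the graph $G^+[B]$ is chordal.
\end{lemma}

\begin{proof}
A vertex of $B_i$ has degree at least $|B_i|\ge|B_0|$, so
$|B_0|\,|B|\le\vol(B)$. Thus $B$ receives at most $\vol(B)$ fill edges, and they
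can be listed in $O(\vol(B))$ time. Since the buoys are disjoint, their volumes
sum to at most $2m$. In $G^+[B]$ each vertex of $B_0$ is adjacent to all others,
and $G^+[B-B_0]=G[B-B_0]$ is chordal by Observation~\ref{obs:basic}(i).
\end{proof}

\begin{lemma}\label{lem:accept}
If $G^+$ is chordal, then every member of $\cB$ is sealed, every hole of $G$ is
contained in a member of $\cB$, and $G$ has no obstruction.
\end{lemma}

\begin{proof}
Let $B\in\cB$, and suppose that $u,u'\in U(B)$ are nonadjacent in $G$. As
$u\,d_1u'd_3$ is not a hole of $G^+$, the pair $uu'$ is a fill edge of some
$B'\ne B$. By Observation~\ref{obs:basic}(iii), $B$ is $B'$-complete. Then
$d_1,d_3$ and the corresponding vertices $d_1',d_3'$ of $B'$ induce a hole of
$G^+$, a contradiction. So $U=U(B)$ is a clique of $G$.

Suppose that a component of $G-(B\cup U)$ meets two of the sets $A_i$. Then so
does a component of $G^+-(B\cup U)$. Choose $P$, $R$ and $R'$ as in the proof of
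Lemma~\ref{lem:sealed}, but with $P$ a shortest path in $G^+-(B\cup U)$. One of
$R,R'$, say $R$, has at least two vertices. A shortest path of $G^+[R]$ between
the ends of $R$ forms a hole of $G^+$ with $P$, a contradiction. Hence $B$ is
sealed.

A hole $H$ of $G$ has a chord in $G^+$. So for some $B\in\cB$ the set $H\cap B$
is not a clique of $G$, and Observation~\ref{obs:leave} gives $H\subseteq B$.
By Observation~\ref{obs:basic}(i), $G$ has no obstruction.
\end{proof}

\begin{lemma}\label{lem:reject}
Let $H$ be a hole of $G^+$. Either $H$ is a hole of $G$ contained in no member
of $\cB$, or an even hole of $G$ can be found from $H$ in linear time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:size}, no member of $\cB$ contains $H$. If $H$ uses no fill
edge, it is a hole of $G$. Suppose that it uses a fill edge $bb'$ of $B\in\cB$.
By Lemma~\ref{lem:sealed}, it suffices to show that $B$ is not sealed.

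Assume that it is, and let $U=U(B)$. For each other $B'\in\cB$, the set $B'-U$
lies in a single component of $G-(B\cup U)$, by
Observation~\ref{obs:basic}(ii). So no fill edge joins two such components, and
none joins a component to $B$. Thus in $G^+$, too, all neighbors of a component
$Q$ lie in $Q\cup K_Q$. The proof of Observation~\ref{obs:leave} now applies in
$G^+$ and gives $H\subseteq Q\cup K_Q$ for some $Q$. Then $b$ and $b'$ belong to
the clique $K_Q$ of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Lemma~\ref{lem:accept} gives the ``if'' part and the last assertion. Conversely,
let $G$ have no obstruction, and let $\cB$ be a maximal family of pairwise
disjoint clean buoys. By Lemma~\ref{lem:grow}, any hole of $G$ lies in a clean
buoy $B'$. By maximality $B'$ meets some $B\in\cB$, and then $B'\subseteq B$ by
Lemma~\ref{lem:overlap}. So every hole of $G$ lies in a member of $\cB$, and
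$G^+$ is chordal by Lemma~\ref{lem:reject}.
\end{proof}

\section{A linear-time coloring algorithm}\label{sec:coloring}

In this section we deduce Theorem~\ref{thm:color} from Theorem~\ref{thm:main}.
We first read off a clique cutset decomposition of $G$ from a clique tree of
$G^+$, and then color the buoys.

\begin{lemma}\label{lem:tree}
Given a family $\cB$ as in Theorem~\ref{thm:structure}, one can build in linear
time a tree whose nodes are subsets of $V(G)$, of total size $O(n+m)$, such that
\begin{enumerate}[(i)]
\item every edge of $G$ lies in a node, and the nodes containing any given
vertex form a nonempty subtree;
\item every node is a clique of $G$ or a set $B\cup U(B)$ with $B\in\cB$;
\item any two nodes intersect in a (possibly empty) clique of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a clique tree of $G^+$. For $B\in\cB$, let $\mathcal T_B$ be the set of
nodes that contain a fill edge of $B$. Recall that $U=U(B)$ is a clique by
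Lemma~\ref{lem:accept}. Let $K\in\mathcal T_B$. By
Observation~\ref{obs:basic}(iii), $K\subseteq B\cup U$. Hence
$K\subseteq U\cup B_0\cup B_j\cup B_{j+1}$ for some $1\le j\le\ell-2$, and by
maximality $K$ contains $d_0$, $d_j$ and $d_{j+1}$. It follows that
$\mathcal T_B$ consists exactly of the nodes containing one of the fill edges
$d_0d_j$ with $2\le j\le\ell-2$. In particular, all the sets $\mathcal T_B$ can
be found in linear time by scanning the nodes.

For a fixed $j$, the nodes containing $d_0$ and $d_j$ form a subtree. The
subtrees for $j$ and $j+1$ meet, since $d_0d_jd_{j+1}$ is a triangle of $G^+$.
So $\mathcal T_B$ is a subtree. Every vertex of $B\cup U$ lies in a clique of
$G^+$ with one of these fill edges, so the union of the nodes of $\mathcal T_B$
is $B\cup U$. Two vertices of $B\cup U$ that are nonadjacent in $G$ both lie in
$B$. Hence the subtrees $\mathcal T_B$ are pairwise disjoint, and the sets
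$B\cup U(B)$ of two different buoys intersect in a clique. Contract each
$\mathcal T_B$ to a single node $B\cup U(B)$. The other nodes contain no fill
edge, so they are cliques of $G$, and (i)--(iii) follow.
\end{proof}

For a clean buoy $B$ with $\ell$ bags, put
\[
n_i=|B_i|,\qquad \omega_i=\omega(G[B_i\cup B_{i+1}]),\qquad
\mu_i=n_i+n_{i+1}-\omega_i,\qquad \nu=\sum_i(n_i-\mu_i).
\]
Note that $\omega(G[B])=\max_i\omega_i$. The formula in the next lemma is an
explicit case of the formula of Maffray, Penev and Vu\v{s}kovi\'c \cite{MPV} for
rings, which they color in $O(n^6)$ time. What we add is the running time. The
proof combines two familiar devices: cyclic intervals of colors, as used for
blown-up cycles (see \cite{NS}), and a matching in the complement of a pair of
cliques (see \cite{CO}).

\begin{lemma}\label{lem:colorbuoy}
A clean buoy $B$ satisfies
$\chi(G[B])=\max\{\omega(G[B]),\lceil 2\nu/(\ell-1)\rceil\}$, and an optimal
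coloring of $G[B]$ can be found in $O(\vol(B))$ time.
\end{lemma}

\begin{proof}
Let $k$ denote the stated maximum. In any proper coloring, at most $\mu_i$
colors appear on both $B_i$ and $B_{i+1}$, so at least $n_i-\mu_i$ colors appear
on $B_i$ but not on $B_{i+1}$. A given color cannot do the latter for two
consecutive values of $i$, so it does so for at most $(\ell-1)/2$ values. Hence
at least $2\nu/(\ell-1)$ colors are used, and $\chi(G[B])\ge k$.

For the converse, we first find, for each $i$, the number $\mu_i$ and $\mu_i$
disjoint nonadjacent pairs between $B_i$ and $B_{i+1}$. List $B_{i+1}$ as
$y_1,y_2,\dots$ by nondecreasing degree. By (B2), the non-neighbors in $B_{i+1}$
of a vertex $x\in B_i$ are $y_1,\dots,y_{s(x)}$ for some $s(x)\ge0$. Go through
$B_i$ by nonincreasing degree, so that $s$ starts at $0$ and never decreases.
When $r$ pairs have been formed, pair the current vertex $x$ with $y_{r+1}$ if
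$s(x)>r$, and skip it otherwise. Suppose that $\mu$ pairs are formed in all, $r$
of them before the last skipped vertex $x$. The vertices of $B_i$ up to and
including $x$, together with $y_{r+1},y_{r+2},\dots$, form a clique of size
$(n_i-\mu+r)+(n_{i+1}-r)$. As every clique misses a vertex of each pair, this
size is $\omega_i$. Thus $\mu=\mu_i$.

Next we choose integers $t_i$ with
\[
n_i-\mu_i\le t_i\le k-n_{i+1}+\mu_i,\qquad \sum_i t_i=\frac{\ell-1}{2}\,k.
\]
Each range is nonempty because $k\ge\omega_i$, and lies in $[0,k]$. The lower
ends sum to $\nu$ and the upper ends to $\ell k-\nu$. Since
$\nu\le(\ell-1)k/2\le\ell k-\nu$, such integers exist, and we find them by
raising the $t_i$ one after another from their lower ends. Let
$S_i\subseteq\mathbb Z_k$ consist of $n_i$ consecutive residues starting at
$t_0+\dots+t_{i-1}$. As $\sum_i t_i\equiv0\pmod k$, the interval $S_{i+1}$
starts $t_i$ steps after $S_i$ for every $i$, including $i=\ell-1$. Therefore
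\[
|S_i\cap S_{i+1}|\le\max\{0,\,n_i-t_i\}+\max\{0,\,t_i+n_{i+1}-k\}.
\]
Each term is at most $\mu_i$. If both are positive, their sum is
$n_i+n_{i+1}-k\le\mu_i$. So $|S_i\cap S_{i+1}|\le\mu_i$ in all cases.

Give each color of $S_i\cap S_{i+1}$ to its own nonadjacent pair between $B_i$
and $B_{i+1}$. By (B3), $\mu_{i-1}=0$ or $\mu_i=0$, so no bag is involved for
two indices. Then assign the remaining colors of $S_i$ bijectively to the
remaining vertices of $B_i$. By (B1), this is a proper $k$-coloring. Every step
takes $O(\vol(B))$ time in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Compute $\cB$ by Theorem~\ref{thm:main}, and the tree of Lemma~\ref{lem:tree}.
Color each node optimally. For a node $B\cup U(B)$, use
Lemma~\ref{lem:colorbuoy} and $|U(B)|$ further colors. As the buoys are
disjoint, this takes linear time altogether.

Root the tree and combine the colorings from the root down. When a node $Y$ is
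reached, its vertices that already have a final color are those of the clique
$K$ it shares with its parent. Each color class of $Y$ that meets $K$ takes the
color of its vertex in $K$. The other classes take the smallest positive
integers not used on $K$, and these are at most $\chi(G[Y])$. This takes
$O(|Y|)$ time. We obtain a proper coloring of $G$ with at most
$\max_Y\chi(G[Y])$ colors, which is optimal.
\end{proof}

Applying Theorem~\ref{thm:color} to each of the at most $n$ atoms produced by
Tarjan's $O(nm)$-time decomposition \cite{Tar} removes the term $n^{2.5}$ from
Theorem~\ref{thm:old} for the larger class as well.

\begin{corollary}
A connected graph in $\cC$ can be optimally colored in $O(nm)$ time.\qed
\end{corollary}

Since $2\nu\le\sum_i\omega_i\le\ell\,\omega(G[B])$, our algorithm uses at most
$\lceil5\omega(G)/4\rceil$ colors. This bound on $\chi$ can also be deduced from
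\cite{CCH} and \cite{MPV}.

\section{Linear-time recognition algorithms}\label{sec:recognition}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:claw}. What is
still missing is a way to find a hole in every buoy without searching the whole
graph each time.

\subsection{Locating holes}

Let $<$ be the order in which a lexicographic breadth-first search (LexBFS)
visits the vertices of $G$. It can be computed in linear time \cite{RTL}; see
\cite{ACTV} for earlier uses on even-hole-free graphs. Say that $z$
\emph{distinguishes} two vertices if it is adjacent to exactly one of them. We
need only the rule that defines the search:
\begin{itemize}
\item[(L)] If $a<b$ and some vertex earlier than $a$ distinguishes $a$ and $b$,
then the earliest such vertex is adjacent to $a$.
\end{itemize}
A \emph{bad triple} is a triple $(x,y,v)$ such that $x<y<v$, the vertices $x$
and $y$ are nonadjacent, and $v$ is adjacent to both. The next proof is the
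classical argument that LexBFS recognizes chordal graphs \cite{RTL,Gol}. We
observe that it can be carried out locally.

\begin{lemma}\label{lem:trace}
Given a bad triple $(x,y,v)$, one can find a hole $H$ containing $x$, $y$ and
$v$ in $O(\vol(H))$ time.
\end{lemma}

\begin{proof}
Put $z_0=v$, $z_1=y$ and $z_2=x$. We maintain a sequence $z_0>z_1>\dots>z_j$
with two properties.
\begin{enumerate}[(i)]
\item Its edges are $z_0z_1$, the pairs $z_{i-2}z_i$ for $2\le i\le j$, and,
if $j\ge3$, possibly $z_{j-1}z_j$.
\item For $3\le i\le j$, the earliest vertex distinguishing $z_{i-2}$ and
$z_{i-3}$ is $z_i$.
\end{enumerate}
If $z_{j-1}z_j$ is an edge, the sequence induces a hole and we stop. Otherwise
$z_j$ distinguishes $z_{j-1}$ and $z_{j-2}$. Let $z_{j+1}$ be the earliest
vertex that does so. By (L) it is adjacent to $z_{j-1}$ and not to $z_{j-2}$.
Hence it differs from $z_j$, and $z_{j+1}<z_j$. By (ii) it distinguishes no two
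consecutive terms of $z_0,\dots,z_{j-2}$, so it is adjacent to none of them.
Thus (i) and (ii) are preserved. The sequence decreases, so the process ends.
Each step reads only the adjacency lists of $z_j$, $z_{j-1}$ and $z_{j-2}$.
\end{proof}

For a vertex $v$ with an earlier neighbor, let $p(v)$ be its latest earlier
neighbor. Call $v$ \emph{flagged} if some neighbor $x<p(v)$ of $v$ is not
adjacent to $p(v)$. Then $(x,p(v),v)$ is a bad triple. One batch of at most $m$
adjacency queries finds all flagged vertices, each with a bad triple. The last
vertex of a bad triple need not be flagged, but the following is enough.

\begin{observation}\label{obs:flag}
Let $(x,y,v)$ be a bad triple, and let $w$ be the earliest common neighbor of
$x$ and $y$ that is later than $y$. Then $w$ is flagged.
\end{observation}

\begin{proof}
We have $p(w)\ge y$. If $p(w)=y$, then $x$ shows that $w$ is flagged. Otherwise
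$y<p(w)<w$, and by the choice of $w$ one of $x,y$ is not adjacent to $p(w)$.
\end{proof}

\subsection{Finding a pan or an even hole}

The algorithm has four steps. It stops as soon as an obstruction is found.
\begin{enumerate}[(1)]
\item Compute a LexBFS order of $G$ and the flagged vertices. Set
$\cB=\emptyset$.
\item Consider the flagged vertices $v$ in turn, skipping those that already lie
in a member of $\cB$. Find a hole through $v$ by Lemma~\ref{lem:trace}, and grow
it into a clean buoy $B'$ by Lemma~\ref{lem:grow}. If $B'$ meets a member of
$\cB$, find an obstruction by Lemma~\ref{lem:overlap}. Otherwise add $B'$ to
$\cB$.
\item Build $G^+(\cB)$. If it is chordal, return $\cB$.
\item Otherwise take a hole of $G^+$ and turn it into an obstruction of $G$, as
described below.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In step (2), if $B'$ meets $B\in\cB$, then $v\in B'-B$, so
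Lemma~\ref{lem:overlap} does apply. If step (2) finishes, then $\cB$ is a family
of pairwise disjoint clean buoys covering all flagged vertices. So the output of
step (3) is correct.

Consider step (4), and let $H$ be a hole of $G^+$. By Lemma~\ref{lem:reject}, we
may assume that $H$ is a hole of $G$ contained in no member of $\cB$. Let $v$ be
its last vertex in the order $<$, and let $x<y$ be the neighbors of $v$ on $H$.
Then $(x,y,v)$ is a bad triple. Find $w$ as in Observation~\ref{obs:flag}. Being
flagged, $w$ lies in some $B\in\cB$. Lemma~\ref{lem:trace}, applied to the bad
triple $(x,y,w)$, gives a hole $H'$ containing $x$ and $w$. If
$H'\not\subseteq B$, apply Lemma~\ref{lem:overlap} to $H'$. Otherwise $x\in B$,
and we apply that lemma to $H$. Either way we obtain an obstruction.

It remains to bound the running time. Steps (1), (3) and (4) take linear time,
using Lemma~\ref{lem:size}. In step (2) we record for each vertex the member of
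$\cB$ containing it. An iteration that adds $B'$ to $\cB$ then takes
$O(\vol(B'))$ time, because the hole found in it lies in $B'$. These buoys are
disjoint, so all such iterations together take $O(m)$ time. There is at most one
other iteration. It takes $O(n+m)$ time and ends the algorithm. Apart from
$G^+$, we store only lists and arrays of total size $O(n+m)$.
\end{proof}

The algorithm is certifying. A negative answer comes with an obstruction. For a
positive answer, the certificate consists of the bags of the members of $\cB$
and a perfect elimination ordering of $G^+$. It occupies $O(n)$ words, compared
with $O(nm)$ in \cite{CCH}. It can be verified in linear time, since (B1)--(B4)
can be checked for each $B$ in $O(\vol(B))$ time by marking and counting, as in
Lemma~\ref{lem:test}.

\subsection{Finding a claw or an even hole}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
Run the algorithm of Theorem~\ref{thm:main}. Since a pan contains a claw, we may
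assume that it returns a family $\cB$. It remains to look for a claw.

We first look for a claw, with center $v$ and leaves $x,y,z$, such that $x$ and
$y$ lie in the same $B\in\cB$. By Observation~\ref{obs:basic}(iii),
$v\in B\cup U$. Suppose that $v\in B_i$. By (B3), $N(v)\cap B$ is covered by two
cliques, so $z\notin B$. As $z\notin U$, we may assume by symmetry that
$z\in A_i$. But then $x$ and $y$ both lie in the clique $B_{i-1}$, a
contradiction. So $v\in U$. For each $B$ with $U\ne\emptyset$ we make three
tests, in $O(\vol(B))$ time.
\begin{itemize}
\item Does some $u\in U$ have degree greater than $|B|+|U|-1$? If so, it has a
neighbor $z\notin B\cup U$. Choose $i$ with
$N(z)\cap B\subseteq B_i\cup B_{i+1}$. Then $z,d_{i-1},d_{i+2}$ are the leaves
of a claw with center $u$.
\item Is $\ell\ge7$? If so, $d_0,d_2,d_4$ form a claw with any vertex of $U$.
\item Are some $b\in B_i$ and $b'\in B_{i+1}$ nonadjacent? If so, $b,b',d_{i+3}$
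form a claw with any vertex of $U$.
\end{itemize}
At the first positive answer we extract the claw in linear time and stop. If all
three answers are negative, then $N(u)\subseteq B\cup U$ for all $u\in U$, and
$B\cup U$ has no stable set of size three. So no claw has its center in $U$.

The leaves of any remaining claw are joined by no fill edge. It therefore
suffices to decide, for each $v$, whether $G^+[N_G(v)]$ has a stable set of size
three; any such set forms a claw of $G$ with $v$. A perfect elimination ordering
of $G^+$ restricts to one of each induced subgraph, so we may use the greedy
algorithm of \cite{Gav}, and we run it for all $v$ simultaneously. Start with
$L_v=N_G(v)$. In one round, choose the first vertex of each nonempty $L_v$, and
delete from $L_v$ that vertex and its neighbors in $G^+$. A round needs one
batch of at most $2m$ adjacency queries in $G^+$. The required stable set exists
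if and only if $L_v$ is nonempty after two rounds, and then the two chosen
vertices and any remaining vertex form one.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

We have shown that (pan, even hole)-free graphs can be recognized and colored
within the same time bound as chordal graphs. It matters that the algorithm may
return either kind of obstruction, because detecting pans alone is at least as
hard as detecting triangles.

To see this, let $F$ be a graph. Take three copies $V_1,V_2,V_3$ of $V(F)$, and
make each a clique. Join two vertices in different copies unless they are copies
of adjacent vertices of $F$. Add a vertex $v$ with neighborhood
$V_1\cup V_2\cup V_3$ and a vertex $w$ with neighborhood $V_1\cup V_2$. A
triangle of $F$ gives a stable set $\{x_1,x_2,x_3\}$ with $x_i\in V_i$, and then
$x_3$ forms a pan with the hole $v\,x_1w\,x_2$. Conversely, a pan contains a
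stable set of size three. Such a set avoids $v$ and $w$, so it comes from a
triangle of $F$. A linear-time test for pans would thus detect triangles in
$O(n^2)$ time.

In a graph of the class $\cC$, many buoys may share a vertex, and our accounting
breaks down. We have not improved the $O(nm)$ bound of \cite{CCH} for
recognizing that class.

\begin{problem}
Can the graphs in $\cC$ be recognized and optimally colored in linear time?
\end{problem}

The tree of Lemma~\ref{lem:tree} may be useful for other optimization problems.

\begin{problem}
Can a maximum weight stable set of a (pan, even hole)-free graph be found in
linear time? Can its tree-width be computed in linear time?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACTV} P.~Aboulker, P.~Charbit, N.~Trotignon and K.~Vu\v{s}kovi\'c.
Vertex elimination orderings for hereditary graph classes.
\emph{Discrete Math.} 338 (2015). arXiv:1205.2535.

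\bibitem{BP} J.~R.~S. Blair and B.~Peyton.
An introduction to chordal graphs and clique trees.
In \emph{Graph Theory and Sparse Matrix Computation}, Springer, 1993, 1--29.

\bibitem{BPV} V.~Boncompagni, I.~Penev and K.~Vu\v{s}kovi\'c.
Clique-cutsets beyond chordal graphs.
\emph{J. Graph Theory} 91 (2019), 192--246.

\bibitem{CCH} K.~Cameron, S.~Chaplick and C.~T. Ho\`ang.
On the structure of (pan, even hole)-free graphs.
\emph{J. Graph Theory} 87 (2018), 108--129. arXiv:1508.03062.

\bibitem{CO} M.~Chudnovsky and A.~Ovetsky.
Coloring quasi-line graphs.
\emph{J. Graph Theory} 54 (2007), 41--50.

\bibitem{CD} D.~Coudert and G.~Ducoffe.
Revisiting decomposition by clique separators.
\emph{SIAM J. Discrete Math.} 32 (2018), 682--694.

\bibitem{ECF} S.~J. Elman, A.~Chapman and S.~T. Flammia.
Free fermions behind the disguise.
\emph{Comm. Math. Phys.} 388 (2021). arXiv:2012.07857.

\bibitem{Gav} F.~Gavril.
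Algorithms for minimum coloring, maximum clique, minimum covering by cliques,
and maximum independent set of a chordal graph.
\emph{SIAM J. Comput.} 1 (1972), 180--187.

\bibitem{Gol} M.~C. Golumbic.
\emph{Algorithmic Graph Theory and Perfect Graphs}. Academic Press, 1980.

\bibitem{HKP} P.~van 't Hof, M.~Kami\'nski and D.~Paulusma.
Finding induced paths of given parity in claw-free graphs.
\emph{Algorithmica} 62 (2012), 537--563.

\bibitem{LLT} K.-Y. Lai, H.-I Lu and M.~Thorup.
Three-in-a-tree in near linear time.
In \emph{Proc. 52nd ACM Symposium on Theory of Computing}, 2020.

\bibitem{MPV} F.~Maffray, I.~Penev and K.~Vu\v{s}kovi\'c.
Coloring rings.
\emph{J. Graph Theory} 96 (2021). arXiv:1907.11905.

\bibitem{NS} L.~Narayanan and S.~M. Shende.
Static frequency assignment in cellular networks.
\emph{Algorithmica} 29 (2001), 396--409.

\bibitem{RTL} D.~J. Rose, R.~E. Tarjan and G.~S. Lueker.
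Algorithmic aspects of vertex elimination on graphs.
\emph{SIAM J. Comput.} 5 (1976), 266--283.

\bibitem{Tar} R.~E. Tarjan.
Decomposition by clique separators.
\emph{Discrete Math.} 55 (1985), 221--232.

\bibitem{TY} R.~E. Tarjan and M.~Yannakakis.
Simple linear-time algorithms to test chordality of graphs, test acyclicity of
hypergraphs, and selectively reduce acyclic hypergraphs.
\emph{SIAM J. Comput.} 13 (1984), 566--579; addendum, 14 (1985), 254--255.

\end{thebibliography}

\end{document}
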